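\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\emb}{\leqslant}
\newcommand{\nemb}{\not\leqslant}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\PFA}{\ensuremath{\mathsf{PFA}}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}

\title[The multiplicative structure of $\sigma$-scattered types]{The multiplicative structure of $\sigma$-scattered types and the failure of the Trichotomy Conjecture}
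\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a $\sigma$-scattered order type embeds in a finite product of types from a given class, and we use this to classify the untranscendable $\sigma$-scattered types. An infinite $\sigma$-scattered type is untranscendable exactly when it is a minimal upper bound of the types that it absorbs on the left. Each such type has a normal form as a sum iterated over finitely many regular cardinals and their reverses. We also refute the Trichotomy Conjecture of Ervin, Marcone and Weinert in \ZFC, and show under $\diamondsuit$ that an untranscendable Aronszajn line need not be strongly indecomposable.
\end{abstract}

\maketitle

\section{Introduction}

An order type $\varphi$ is \emph{untranscendable} if it does not embed in any product of two strictly smaller types. It is \emph{strongly indecomposable} if every $2$-colouring of an order of type $\varphi$ admits a monochromatic copy of $\varphi$. The first notion was introduced by Ervin, Marcone and Weinert \cite{EMW} as a multiplicative counterpart of additive indecomposability. The following results form the background to our work.

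\begin{itemize}[leftmargin=*,label=$\diamond$]
\item Laver \cite{L71,L73} settled the additive theory of the $\sigma$-scattered types. They are better-quasi-ordered, each is a finite sum of indecomposable types, and the indecomposable ones are generated by explicit operations.
\item Under the Proper Forcing Axiom (\PFA), Moore \cite{M}, Martinez-Ranero \cite{MR} and Barbosa \cite{Bar} obtained a parallel theory for Aronszajn lines.
\item The infinite untranscendable ordinals are the classical $\delta$-numbers $\omega^{\omega^\xi}$. Further examples in \cite{EMW} include all homogeneous types and all sums $\sum_{n\in\omega}\rho^n$. Problems 6.4 and 6.5 there ask for a characterization of the untranscendable scattered and $\sigma$-scattered types.
\item Apart from $2$, untranscendable types are strongly indecomposable if they are $\sigma$-scattered, or if they are Aronszajn and \PFA\ holds \cite{EMW}. The \emph{Trichotomy Conjecture} \cite[Conjecture 6.2]{EMW} predicts, possibly under \PFA, that every exception other than $2$ contains an uncountable real type.
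\end{itemize}

In this paper we develop the multiplicative counterpart of Laver's theory. Call a nonempty set of nonzero types a \emph{multiplicative family} if the product of any two members embeds in a member. Theorem \ref{generation} shows that such families, together with the regular cardinals and their reverses, are the only obstructions to embedding a $\sigma$-scattered type in a finite product. This leads to the following solution of the two characterization problems.

\begin{theo}\label{main}
For an infinite $\sigma$-scattered type $\varphi$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ is untranscendable.
\item $\varphi$ is a minimal upper bound of a multiplicative family.
\item $\varphi$ is a minimal upper bound of $\{\theta:\theta\varphi\equiv\varphi\}$.
\item $\varphi$ is equimorphic to $\omega$, to $\omega^*$, or to a minimal tower over a multiplicative array.
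\end{enumerate}
\end{theo}

The towers in (iv) are sums $\sum_{a_1\in\rho_1}\cdots\sum_{a_n\in\rho_n}\theta_{a_1,\dots,a_n}$, where each $\rho_i$ is a regular cardinal or the reverse of one (Definition \ref{towerdef}). For countable types the answer is especially simple. The infinite untranscendable ones are, up to equimorphism, the $\omega$-sums and $\omega^*$-sums of nonzero types $\theta_n$ with $\theta_n^2\emb\theta_{n+1}$. Under \PFA, conditions (i)--(iii) are equivalent for Aronszajn types as well.

Our second main result refutes the Trichotomy Conjecture, with or without \PFA.

\begin{theo}\label{counter}
For every uncountable regular cardinal $\kappa$ there is an untranscendable order of size $\kappa$ that is not strongly indecomposable and all of whose uncountable suborders embed $\omega_1$. In particular, it contains no uncountable real type.
\end{theo}

Section \ref{prelims} collects the tools. Section \ref{families} proves the theorem on finite products, and Section \ref{classification} proves Theorem \ref{main}. Section \ref{examples} contains the proof of Theorem \ref{counter} and a negative answer to \cite[Question 6.3]{EMW} on Aronszajn lines. Section \ref{open} lists some questions that we leave open. The appendix answers \cite[Question 6.7]{EMW} by showing that the basic product lemma is not provable in \ZF.

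\section{Preliminaries}\label{prelims}

\subsection{Basic terminology}
Outside the appendix we work in \ZFC. Our notation follows \cite{EMW}, and we often identify an order with its type. We write $\psi\emb\varphi$ if $\psi$ embeds in $\varphi$, and then call $\psi$ a \emph{subtype} of $\varphi$. Otherwise $\varphi$ \emph{omits} $\psi$. Equimorphism is denoted by $\equiv$ and strict embeddability by $<$. The product $\psi\tau$ consists of $\tau$ copies of $\psi$.

A type $\varphi$ is \emph{indecomposable} if $\varphi\emb\psi+\tau$ implies $\varphi\emb\psi$ or $\varphi\emb\tau$. It is \emph{scattered} if it omits the type $\eta$ of the rationals, and \emph{$\sigma$-scattered} if it is a countable union of scattered suborders. It is \emph{homogeneous} if it embeds in each of its intervals with at least two points. Homogeneous types are untranscendable, and untranscendable types other than $2$ are indecomposable \cite[Propositions 4.15 and 5.2]{EMW}.

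A type $\varphi$ \emph{bounds} a family $\cK$ of types if every member of $\cK$ embeds in $\varphi$. It is a \emph{minimal bound} if, in addition, no $\psi<\varphi$ bounds $\cK$.

\subsection{Sums and products}
The first lemma is the product lemma \cite[Corollary 4.7]{EMW}, stated for sums.

\begin{lemm}\label{product}
Let $\theta\ne0$. If $\theta\psi\emb\sum_{y\in Y}K_y$ and every $K_y$ omits $\theta$, then $\psi\emb Y$.
\end{lemm}

\begin{proof}
For $p\in\psi$, the image of the $p$th copy of $\theta$ meets two summands, with indices $y_p<y'_p$. If $p<q$, then $y'_p\le y_q<y'_q$.
\end{proof}

\begin{coro}\label{prime}
If a finite product bounds a multiplicative family, then so does one of its factors. Hence every minimal bound of a multiplicative family is untranscendable.
\end{coro}

\begin{proof}
If $\psi$ omits $\theta$ and $\tau$ omits $\theta'$, then $\psi\tau$ omits $\theta\theta'$.
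\end{proof}

\begin{lemm}\label{basic}
\phantom{}
\begin{enumerate}[label=(\alph*)]
\item An infinite untranscendable type embeds in no finite product of strictly smaller types.
\item If $\psi$ is infinite and indecomposable, then $\theta\psi$ is indecomposable.
\item Every $k$-colouring of $\theta^k$ admits a monochromatic copy of $\theta$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Suppose $\varphi\emb\psi_1\cdots\psi_k$, with all $\psi_i<\varphi$ and $k$ least. The copies of $\psi_1$ that meet the image of $\varphi$ form a type $\tau$ with $\tau\emb\varphi$, $\tau\emb\psi_2\cdots\psi_k$ and $\varphi\emb\psi_1\tau$. By the choice of $k$ we have $\tau<\varphi$, so $\varphi$ is transcendable.

(b) If $\theta\psi=A+B$, then $\psi=\psi_0+j+\psi_1$ with $j\le1$, $\theta\psi_0\emb A$ and $\theta\psi_1\emb B$. Now $\psi$ embeds in $\psi_0$ or in $\psi_1$.

(c) View $\theta^k$ as $\theta$ copies of $\theta^{k-1}$. If each copy contains the last colour, we are done. Otherwise apply induction to a copy that does not.
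\end{proof}

\subsection{Condensations}
Let $\theta$ be infinite and indecomposable. Declare two points $x\le y$ of an order $X$ equivalent if $[x,y]$ omits $\theta$. By indecomposability this is an equivalence relation with convex classes. We denote the ordered set of classes by $X/\theta$. Choosing representatives shows that $X/\theta\emb X$.

\begin{lemm}\label{condensation}
\phantom{}
\begin{enumerate}[label=(\alph*)]
\item Each class is a sum of intervals omitting $\theta$, indexed by a type $\alpha^*+\beta\emb X$, where $\alpha$ and $\beta$ are ordinals.
\item If $2\psi\emb X/\theta$, then $\theta\psi\emb X$.
\item If $(\theta+1)\psi\emb X$, then $\psi\emb X/\theta$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a), start at a point of the class and cut along a well-ordered cofinal sequence and a reverse well-ordered coinitial sequence. For (b), representatives of a copy of $2\psi$ are the endpoints of $\psi$ disjoint closed intervals, each of which embeds $\theta$. For (c), the last points of the copies of $\theta+1$ are pairwise inequivalent.
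\end{proof}

\subsection{Tame types}
\begin{defi}
A type $\varphi$ is \emph{tame} if
\begin{enumerate}[label=(T\arabic*)]
\item its subtypes are well-quasi-ordered by embeddability;
\item each of its subtypes is a finite sum of indecomposable types;
\item $2\theta\emb\theta$ for every infinite indecomposable $\theta\emb\varphi$.
\end{enumerate}
\end{defi}

Every $\sigma$-scattered type is tame. Indeed, (T1) and (T2) are theorems of Laver \cite{L71,L73}. By \cite[Lemma 5.8 and Theorem 5.19]{EMW}, an infinite indecomposable $\sigma$-scattered type is equimorphic to a sum of copies of $\omega$, $\omega^*$ and $\omega^*+\omega$. This gives (T3).

Under \PFA, every Aronszajn type is tame. Here (T1) follows from \cite{MR} and \cite{L71}. Countable and fragmented Aronszajn subtypes satisfy the requirements of (T2) and (T3) by \cite{Bar} and \cite[Lemma 5.8 and Corollary 5.32]{EMW}. Any other subtype is equimorphic to Moore's universal line \cite{M}, which embeds its own square.

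We shall need two further classical theorems.

\begin{theo}[Hausdorff; see {\cite[Chapter 5]{R}}]\label{hausdorff}
If $\kappa$ is an infinite regular cardinal, then every scattered order of size at least $\kappa$ embeds $\kappa$ or $\kappa^*$.
\end{theo}

The same holds for $\sigma$-scattered orders. For $\kappa=\omega$ it holds for all orders, and for uncountable $\kappa$ one of the scattered pieces has size at least $\kappa$.

\begin{theo}[Pouzet; see {\cite[Chapter 7]{F}}]\label{pouzet}
Every nonempty directed well partial order has a cofinal subset isomorphic to a coordinatewise ordered product $\kappa_1\times\dots\times\kappa_n$ of distinct infinite regular cardinals, where $n\ge0$.
\end{theo}

\section{Multiplicative families}\label{families}

The next theorem underlies the classification. The idea is to take a minimal counterexample among families of types rather than among individual types.

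\begin{theo}\label{generation}
Let $\cS$ be a class of types that contains $2$ and is closed under subtypes and products. A tame type $\varphi$ belongs to $\cS$ if and only if
\begin{enumerate}[label=(\alph*)]
\item every subtype of $\varphi$ that is an infinite regular cardinal, or the reverse of one, belongs to $\cS$; and
\item every multiplicative family bounded by $\varphi$ has a bound in $\cS$.
\end{enumerate}
\end{theo}

\begin{proof}
Necessity is clear, so assume (a) and (b). Since $\psi+\tau\emb\psi\tau2$ for nonzero $\psi$ and $\tau$, the class $\cS$ is closed under finite sums. Call a family \emph{small} if it has a bound in $\cS$.

We first show that the family of ordinals embedding in $\varphi$ is small. Let $\delta$ be the least ordinal omitted by $\varphi$. We may assume that $\delta$ is infinite. Let $\gamma$ be the largest ordinal of the form $\omega^{\omega^\xi}$ with $\gamma\le\delta$. Then $\delta\le\gamma^k$ for some finite $k$. The nonzero ordinals below $\gamma$ form a multiplicative family, which by (b) has a bound $\chi\in\cS$. If $\gamma=\delta$, we are done. Otherwise $\gamma\emb\varphi$, so $\cf(\gamma)\in\cS$ by (a). Since $\gamma\emb\chi\cdot\cf(\gamma)$, it follows that $\gamma^k\in\cS$.

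The same argument applies to reverse ordinals. We may therefore fix $\nu\in\cS$ that embeds every subtype of $\varphi$ of the form $\alpha^*+\beta$.

Suppose that $\varphi\notin\cS$. By (T1), the downward closed families of subtypes of $\varphi$ are well-founded under inclusion. Let $\cK$ be a minimal one that is not small, and let $\cJ$ consist of its infinite indecomposable members. A family of finite subtypes of $\varphi$ is small, so $\cJ\ne\emptyset$ by (T2).

We claim that $\cJ$ is closed under products. Let $\theta,\psi\in\cJ$. By the minimality of $\cK$, the members of $\cK$ omitting $\theta$ have a bound $\chi_0\in\cS$, and those omitting $\psi$ have a bound $\chi_1\in\cS$. Suppose that $\theta\psi\notin\cK$, and let $X\in\cK$ be arbitrary. By Lemma \ref{condensation}(b), $X/\theta$ omits $2\psi$. By (T3) it also omits $\psi$, so $X/\theta\emb\chi_1$. By Lemma \ref{condensation}(a), each class embeds in $\chi_0\nu$. Hence
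\[
X\emb\chi_0\,\nu\,\chi_1 .
\]
The right side does not depend on $X$, so $\cK$ is small, a contradiction. Thus $\theta\psi\in\cK$, and $\theta\psi\in\cJ$ by Lemma \ref{basic}(b).

It follows from (b) that $\cJ$ is small. By (T2), every member of $\cK$ embeds in a sum $\theta_1+\dots+\theta_k$ of members of $\cJ$. As $\theta_1$ is infinite, this sum embeds in $\theta_1\cdots\theta_k\theta_1\in\cJ$. So $\cK$ is small, a contradiction.
\end{proof}

\begin{coro}\label{powers}
Let $\varphi$ be tame, and let $\psi$ be any type with at least two points. Then $\varphi$ embeds in a finite power of $\psi$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $\psi$ embeds every infinite regular cardinal, and every reverse of one, that $\varphi$ embeds; and
\item $\psi$ bounds every multiplicative family that $\varphi$ bounds.
\end{enumerate}
\end{coro}

\begin{proof}
Necessity follows from regularity and Corollary \ref{prime}. For sufficiency, let $\cS$ consist of the subtypes of the finite powers of $\psi$.
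\end{proof}

When $\varphi$ is $\sigma$-scattered, only finitely many families need to be tested in (b). By Zorn's lemma it suffices to test the maximal ones. These form an antichain of downward closed subsets of a better-quasi-order, and such an antichain is finite.

\section{Untranscendable types}\label{classification}

\subsection{Absorption}
For an infinite type $\varphi$, let
\[
\Sp(\varphi)=\{\theta:\theta\varphi\equiv\varphi\}.
\]
This family is bounded by $\varphi$ and is closed under products and nonzero subtypes. If it contains $2$, it is closed under finite sums as well. The corresponding notion for isomorphism has been studied by Ervin and Gu \cite{EG}.

\begin{lemm}\label{absorption}
Let $\varphi$ be an infinite tame type that is a minimal bound of a multiplicative family $\cK$. Then $2\in\Sp(\varphi)$. Moreover, if $\sigma\neq0$ and $\sigma\theta\emb\varphi$ for all $\theta\in\cK$, then $\sigma\in\Sp(\varphi)$. In particular, $\cK\subseteq\Sp(\varphi)$.
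\end{lemm}

\begin{proof}
By Corollary \ref{prime}, $\varphi$ is untranscendable and hence indecomposable. So $2\varphi\emb\varphi$ by (T3), and $\Sp(\varphi)$ is closed under finite sums. By (T2) we may therefore assume that $\sigma$ is infinite and indecomposable.

Since $1$ does not bound $\cK$, the type $2\theta$ embeds in a member of $\cK$ whenever $\theta\in\cK$. Thus $(\sigma+1)\theta\emb\sigma2\theta\emb\varphi$. By Lemma \ref{condensation}(c), $\varphi/\sigma$ bounds $\cK$. Minimality gives $2\varphi\emb\varphi\emb\varphi/\sigma$, and Lemma \ref{condensation}(b) gives $\sigma\varphi\emb\varphi$.
\end{proof}

\begin{theo}\label{principal}
Conditions (i)--(iii) of Theorem \ref{main} are equivalent for every infinite tame type $\varphi$.
\end{theo}

\begin{proof}
Clearly (iii) implies (ii). By Lemma \ref{absorption}, (ii) implies (iii), and by Corollary \ref{prime}, (ii) implies (i).

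Assume (i), and let $\cS$ consist of the types that embed in a finite product of types $\psi<\varphi$. By Lemma \ref{basic}(a) we have $\varphi\notin\cS$, so one of the conditions of Theorem \ref{generation} fails. If (a) fails, then $\varphi\equiv\kappa$ or $\varphi\equiv\kappa^*$ for an infinite regular $\kappa$. In this case $\varphi$ is a minimal bound of the nonzero ordinals below $\kappa$, or of their reverses. If (b) fails, then $\varphi$ bounds a multiplicative family that has no bound $\psi<\varphi$. Either way, (ii) holds.
\end{proof}

\subsection{Arrays and towers}
We next describe the minimal bounds explicitly.

\begin{defi}\label{towerdef}
Let $D=\kappa_1\times\dots\times\kappa_n$ be a product of $n\ge0$ distinct infinite regular cardinals. An \emph{array} is a family $(\theta_a)_{a\in D}$ of infinite indecomposable $\sigma$-scattered types such that $\theta_a\emb\theta_b$ if and only if $a\le b$ coordinatewise. It is \emph{multiplicative} if its members form a multiplicative family. An \emph{$i$-line} is a subfamily obtained by fixing all coordinates except the $i$th.

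A \emph{tower} over the array is a sum
\[
\sum_{a_{\pi(1)}\in\rho_{\pi(1)}}\cdots\sum_{a_{\pi(n)}\in\rho_{\pi(n)}}\theta_a ,
\]
where $\pi$ is a permutation of $\{1,\dots,n\}$ and $\rho_i\in\{\kappa_i,\kappa_i^*\}$. We call $(\pi,\rho_1,\dots,\rho_n)$ its \emph{shape}. There are $2^nn!$ shapes. A tower is \emph{minimal} if no tower over the same array is strictly smaller.
\end{defi}

For $n=0$, a multiplicative array is a single type $\theta\equiv\theta^2$, and its only tower is $\theta$. A \emph{tail} of an array is its restriction to a set $\{a\in D:a\ge b\}$. Passing to a tail does not change the towers, up to equimorphism.

\begin{lemm}\label{line}
Let $(\chi_\alpha)_{\alpha<\kappa_i}$ be a $\emb$-increasing sequence of types, each of which embeds in a member of a given array. Then there is an $i$-line such that each $\chi_\alpha$ embeds in a member of that line.
\end{lemm}

\begin{proof}
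Choose $a(\alpha)\in D$ with $\chi_\alpha\emb\theta_{a(\alpha)}$. The coordinates $a(\alpha)_j$ with $\kappa_j>\kappa_i$ are bounded. Those with $\kappa_j<\kappa_i$ are constant on a cofinal set of $\alpha$, and this suffices because the sequence is increasing.
\end{proof}

The next lemma extracts towers from bounds. A related result, which produces a single well-ordered or reverse well-ordered sum, was proved by Schilhan and Weinert \cite[Section 2]{SW}.

\begin{lemm}\label{towerlemma}
Let $(\theta_a)_{a\in D}$ be an array with $n$ coordinates, and let $X$ be a $\sigma$-scattered order that embeds $\theta_a^{2n+1}$ for every $a$. Suppose that, for each $i$, no suborder of $X$ of size less than $\kappa_i$ bounds an $i$-line. Then $X$ embeds a tower over the array.
\end{lemm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $\sigma_a=\theta_a^{2n-1}$. It suffices to establish the following.
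\begin{itemize}
\item[$(*)$] For some $i$ there is an increasing or decreasing sequence $(K_\alpha)_{\alpha<\kappa_i}$ of disjoint intervals of $X$ such that $K_\alpha$ embeds every $\sigma_a$ with $a_i=\alpha$.
\end{itemize}
Indeed, by the inductive hypothesis $K_\alpha$ then embeds a tower over the subarray given by $a_i=\alpha$. One shape occurs for cofinally many $\alpha$. Towers of a fixed shape increase with $\alpha$, so these embeddings combine to give a tower over the whole array.

Call an interval \emph{large} if it embeds every $\sigma_a$. The $\sigma_a$ are infinite and indecomposable, and they form a directed family. So if $A+B$ is large, then $A$ or $B$ is large. We therefore obtain a condensation by identifying $x\le y$ whenever $[x,y]$ is not large. Let $Y$ be the quotient, and let $\kappa$ be the least of the $\kappa_i$.

If $|Y|\ge\kappa$, then $Y$ embeds $\kappa=2\kappa$ or its reverse, by Theorem \ref{hausdorff}. Representatives of consecutive pairs give a monotone $\kappa$-sequence of disjoint large intervals, and $(*)$ holds.

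Suppose now that $|Y|<\kappa$. By hypothesis $Y$ omits some $\theta_b$. We claim that some class $K$ embeds every $\sigma_a\theta_a$. If not, then since there are fewer than $\kappa$ classes, there is a single $a\ge b$ such that all classes omit $\sigma_a\theta_a$. But $(\sigma_a\theta_a)\theta_a\emb X$, so Lemma \ref{product} gives $\theta_a\emb Y$, a contradiction.

Thus $K$ bounds the family $\cK=\{\sigma_ak:a\in D,\ k<\omega\}$. The sum of two members of $\cK$ embeds in a member of $\cK$. Hence, if $A+B$ bounds $\cK$, then so does $A$ or $B$. Fix $x\in K$. By symmetry we may assume that $K'=\{y\in K:y\ge x\}$ bounds $\cK$. No interval $[x,y]$ with $y\in K'$ is large, so for each $y\in K'$ the set $\{z\in K':z>y\}$ bounds $\cK$.

Let $(y_\xi)_{\xi<\lambda}$ be an increasing cofinal sequence in $K'$, with $\lambda$ infinite and regular. For $y\in K'$ and $a\in D$, let $g_y(a)$ be the least $\xi$ such that $\sigma_a\emb(y,y_\xi]$. This exists because $\sigma_a2$ embeds in $K'$ above $y$. The map $g_y:D\to\lambda$ is monotone. It is unbounded because no interval $(y,y_\xi]$ is large.

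A monotone map into $\lambda$ from a regular cardinal other than $\lambda$ is bounded. Taking suprema one coordinate at a time, we get the same for finite products of such cardinals. It follows that $\lambda=\kappa_i$ for some $i$, and that each $g_y$ is bounded on each set $\{a:a_i=\alpha\}$. So above any $y\in K'$ there is a bounded interval of $K'$ that embeds every $\sigma_a$ with $a_i=\alpha$. A recursion of length $\lambda$ now yields $(*)$.
\end{proof}

\subsection{The normal form}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{principal}, it remains to compare (iv) with the other conditions. In both directions we verify the following statement about $\varphi$ and a multiplicative array.
\begin{itemize}
\item[$(\dagger)$] For each $i$, some $i$-line is not bounded by any subtype of $\varphi$ of size less than $\kappa_i$.
\end{itemize}
If $(\dagger)$ holds, then in a suitable tail all lines have this property. By Lemma \ref{towerlemma}, every subtype of $\varphi$ that bounds the array then embeds a tower.

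\emph{(iii) implies (iv).} By Lemma \ref{absorption}, $\Sp(\varphi)$ is closed under finite sums. If all its members are finite, then $\varphi$ is equimorphic to $\omega$ or $\omega^*$. Otherwise its infinite indecomposable members are closed under products and are cofinal in it, as at the end of the proof of Theorem \ref{generation}. Theorem \ref{pouzet} then provides a multiplicative array that is cofinal in $\Sp(\varphi)$.

Suppose that $(\dagger)$ fails for $i$, and fix an $i$-line $(\sigma_\alpha)_{\alpha<\kappa_i}$. By (T1) this line has bounds $\beta_1,\dots,\beta_k\emb\varphi$ such that every subtype of $\varphi$ bounding it embeds some $\beta_j$.

Let $\theta\in\Sp(\varphi)$. The types $(1+\sigma_\alpha+1)\theta^k$ belong to $\Sp(\varphi)$. By Lemma \ref{line} and the failure of $(\dagger)$, they all embed in some $Y\emb\varphi$ with $|Y|<\kappa_i$. Since $Y$ has fewer than $\kappa_i$ closed intervals, there is an $\alpha$ such that every closed interval of $Y$ embedding $\sigma_\alpha$ bounds the whole line. So $Y$ contains $\theta^k$ disjoint intervals, each of which embeds some $\beta_j$. By Lemma \ref{basic}(c), we have $\beta_j\theta\emb\varphi$ for some $j$.

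As $\Sp(\varphi)$ is directed, one $j$ works for all $\theta$. Lemma \ref{absorption} gives $\beta_j\in\Sp(\varphi)$. But then a member of the array bounds an entire line, which is impossible. This proves $(\dagger)$.

Consequently $\varphi$ embeds a tower. Every tower bounds $\Sp(\varphi)$, so every tower that embeds in $\varphi$ is equimorphic to $\varphi$. This gives (iv).

\emph{(iv) implies (ii).} The cases of $\omega$, $\omega^*$ and $n=0$ are immediate. Let $\varphi=\sum_{a\in R}\theta_a$ be a minimal tower with $n\ge1$, where $R$ is the product of the $\rho_j$ in the appropriate order. A suborder $Y$ of size less than $\kappa_i$ meets only summands with $a_i<\gamma$, for some $\gamma<\kappa_i$.

If $n=1$, then $Y$ embeds in $\theta_\gamma\gamma$ or $\theta_\gamma\gamma^*$. Neither factor bounds the array, so $(\dagger)$ follows from Corollary \ref{prime}.

If $n\ge2$, the array has incomparable members, so no $\rho_j$ bounds it. By Corollary \ref{prime}, $R$ omits some member $\theta$. Take any $i$-line $(\sigma_\alpha)$, and apply Lemma \ref{line} to the types $\sigma_\alpha\theta$. If a suborder $Y$ as above bounded the resulting line, we would have $\sigma_\gamma\theta\emb Y$. Lemma \ref{product} would then give $\sigma_\gamma\emb\theta_a$ for some $a$ with $a_i<\gamma$, contrary to the definition of an array. So $(\dagger)$ holds in this case too.

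Thus every $\psi\emb\varphi$ that bounds the array embeds a tower. Since $\varphi$ is a minimal tower, $\psi\equiv\varphi$. Hence $\varphi$ is a minimal bound of the array.
\end{proof}

\begin{coro}\label{countable}
A countably infinite type is untranscendable if and only if it is equimorphic to $\sum_{n\in\omega}\theta_n$ or $\sum_{n\in\omega^*}\theta_n$, for nonzero countable types $\theta_n$ with $\theta_n^2\emb\theta_{n+1}$.
\end{coro}

\begin{proof}
Let $\varphi$ be countably infinite and untranscendable, and apply Theorem \ref{main}(iv). For $\omega$ and $\omega^*$, take $\theta_n=1$. If the array has no coordinates, then $\varphi\equiv\varphi^2$, and we take $\theta_n=\varphi$. Otherwise countability forces the array to be indexed by $\omega$, and we pass to a subsequence.

Conversely, consider $\varphi=\sum_{n\in\omega}\theta_n$, the other case being symmetric. We may assume that the $\theta_n$ are not all $1$. If some $\theta_k$ bounds the sequence, then $\theta_k2\emb\theta_k$. Hence $\eta\emb\theta_k$, and $\varphi\equiv\eta$ is untranscendable.

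Otherwise no finite partial sum bounds the sequence, by Corollary \ref{prime}. Let $Y$ be a suborder that bounds it. Then the part of $Y$ beyond any finite partial sum embeds every $\theta_m+1$. So it embeds $\theta_m$ within finitely many summands. By recursion $\varphi\emb Y$, and $\varphi$ is a minimal bound of the sequence.
\end{proof}

\section{Untranscendability and strong indecomposability}\label{examples}

Both counterexamples in this section are homogeneous, and both are coloured by splitting a stationary set.

\subsection{Baumgartner types}
We use a homogeneous version of the ladder orders of Baumgartner \cite{Bau}, to whom the idea of distinguishing such orders by stationary sets is also due.

Let $\kappa$ be uncountable and regular. For each $\delta<\kappa$ of cofinality $\omega$, fix a strictly increasing cofinal sequence $c_\delta:\omega\to\delta$. For a nonempty set $S$ of such ordinals, let
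\[
X_S=\{s\conc\langle c_\delta(n):n\ge k\rangle : s\in{}^{<\omega}\kappa,\ \delta\in S,\ k<\omega\},
\]
ordered lexicographically. The ordinal $\delta$ is determined by the sequence $x\in X_S$, and we denote it by $\delta(x)$. The \emph{cone} of $u\in{}^{<\omega}\kappa$ is the interval formed by the extensions of $u$. We will use the following observation twice:
\begin{itemize}
\item[$(\ddagger)$] If $x<z$ first differ at $k$, then the cone of $(x\rest(k+1))\conc\langle x(k+1)+1\rangle$ lies strictly between $x$ and $z$.
\end{itemize}

\begin{lemm}\label{ladder}
The order $X_S$ is homogeneous, and each of its uncountable suborders embeds $\omega_1$.
\end{lemm}

\begin{proof}
The map $x\mapsto u\conc x$ embeds $X_S$ in the cone of $u$, so homogeneity follows from $(\ddagger)$.

Suppose that $A\subseteq X_S$ omits $\omega_1$. For each $n$, the set $\{x\rest n:x\in A\}$ is well-ordered and embeds in $A$, so it is countable. Thus the entries of the members of $A$ form a countable set $B$. Each $\delta(x)$ with $x\in A$ lies in the closure of $B$, which is also countable. This leaves countably many choices for $s$, $\delta$ and $k$.
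\end{proof}

\begin{lemm}\label{stationary}
If $X_S\emb X_{S'}$, then $S\setminus S'$ is nonstationary.
\end{lemm}

\begin{proof}
Let $f$ be an embedding, and suppose that $S\setminus S'$ is stationary. Choose an elementary submodel $M$ of a large $H(\chi)$ that contains $f$, $S$, $S'$ and the sequence of all $c_\delta$, and for which $M\cap\kappa$ is an ordinal $\delta\in S\setminus S'$. Put $x=c_\delta$ and $y=f(x)$. Since $x\notin M$ and $f$ is injective, $y\notin M$.

If all entries of $y$ were below $\delta$, then $\delta(y)\le\delta$. As $\delta\notin S'$, we would have $\delta(y)<\delta$, and hence $y\in M$. So there is a least $n$ with $y(n)\ge\delta$.

The set $B=\{z\in X_S:f(z)\rest n=y\rest n\}$ is an interval that contains $x$ and belongs to $M$. The map $g(z)=f(z)(n)$ is weakly increasing on $B$ and belongs to $M$. Since $g(x)\ge\delta$, elementarity shows that $g$ is unbounded in $\kappa$. In particular, there is some $z\in B$ with $z>x$.

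The finite sequence in $(\ddagger)$ belongs to $M$, so its cone contains some $w\in M\cap X_S$. Then $x<w<z$, so $w\in B$ and $g(w)\ge g(x)\ge\delta$. But $g(w)\in M\cap\kappa=\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $S_0$ and $S_1$ be disjoint stationary subsets of $\kappa$ consisting of ordinals of cofinality $\omega$, and let $X=X_{S_0\cup S_1}$. This order has size $\kappa$. By Lemma \ref{ladder} it is untranscendable, and its uncountable suborders embed $\omega_1$. It is the union of $X_{S_0}$ and $X_{S_1}$, and by Lemma \ref{stationary} it embeds in neither.
\end{proof}

\subsection{Aronszajn types}
The next theorem shows that \PFA\ cannot be dropped from \cite[Theorem 5.34]{EMW}. The tree is built by Jensen's method for homogeneous Suslin trees; see \cite{DJ}.

\begin{theo}[$\ZFC+\diamondsuit$]\label{suslin}
There is an untranscendable Aronszajn line that is not strongly indecomposable.
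\end{theo}

\begin{proof}
We construct a Suslin tree $T\subseteq{}^{<\omega_1}\ZZ$ that is closed under initial segments, final segments and concatenation. Write $b^\xi$ for the sequence $b$ with its first $\xi$ entries removed. We define the countable sets $T_{<\delta}$ of nodes of length less than $\delta$ by recursion on infinite indecomposable ordinals $\delta$. Each will have the three closure properties and contain nodes of all lengths below $\delta$. Start with $T_{<\omega}={}^{<\omega}\ZZ$, and take unions at limit stages.

Given $T_{<\delta}$, let $A_\delta$ be the set guessed by $\diamondsuit$ if that set is a maximal antichain of $T_{<\delta}$, and let $A_\delta=\{\emptyset\}$ otherwise. Enumerate $T_{<\delta}\times\delta$ as $(s_n,\xi_n)_{n<\omega}$. We build $b\in{}^\delta\ZZ$ through initial segments in $T_{<\delta}$. At step $n$, first extend the current segment to some $v$ of length at least $\xi_n$. By maximality and the closure properties, there is $u\in T_{<\delta}$ such that $s_n\conc v^{\xi_n}\conc u$ extends a member of $A_\delta$. Continue with $v\conc u$.

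Let $T_{<\delta\omega}$ consist of all finite concatenations of members of $T_{<\delta}$ and sequences $b^\xi$ with $\xi<\delta$. The closure properties persist, and no node of length less than $\delta$ is added. Each node of length $\delta$ has the form $s\conc b^\xi$, so it extends a member of $A_\delta$. The usual $\diamondsuit$ argument shows that $T$ is Suslin.

Let $X$ be $T$ under the lexicographic order, with each node preceding its extensions. Then $X$ is an Aronszajn line \cite[\S5]{T}. The cone $C_u$ of all nodes extending $u$ is an interval with least element $u$, and it is isomorphic to $X$. Every interval $[s,t]$ with $s<t$ contains a cone: that of $s\conc\langle k-1\rangle$ if $t$ extends $s\conc\langle k\rangle$, and that of $s$ if $t$ does not extend $s$. Hence $X$ is homogeneous, and therefore untranscendable.

Colour each node according to whether its length lies in a fixed stationary and costationary subset of $\omega_1$. It suffices to show that the range of every embedding $f:X\to X$ meets a club set of levels.

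Since $f[X]$ is uncountable and $T$ is Suslin, there is a node $v$ such that $f[X]$ meets $C_u$ for every $u$ extending $v$. Let $M$ be a countable elementary submodel containing $T$, $f$ and $v$, and put $\delta=M\cap\omega_1$. Then $X\cap M=T_{<\delta}$. Distinct nodes of length $\delta$ are separated in $X$ by a shorter node. So the cones of the nodes of length $\delta$ are exactly the maximal intervals of $X$ disjoint from $M$.

No initial segment of $X$ belonging to $M$ splits such a cone. Indeed, the nodes whose cones it splits form a chain. This chain is countable and belongs to $M$, so it is contained in $M$. Apply this to the initial segments $\{x:f(x)<m\}$ with $m\in X\cap M$. Since $f(x)\in M$ if and only if $x\in M$, we find that $f$ maps each cone of level $\delta$ into a single cone of level $\delta$.

Now let $w$ be a node of length $\delta$ extending $v$. The set $f^{-1}[C_w]$ is a nonempty interval disjoint from $M$. By the previous two paragraphs it equals $C_t$ for some $t$ of length $\delta$. Thus $f(t)$ is the least element of $f[X]\cap C_w$. If $f(t)$ extended some $w\conc\langle k\rangle$, then $f[X]$ would miss the cone of $w\conc\langle k-1\rangle$, contrary to the choice of $v$. Therefore $f(t)=w$, and $f[X]$ meets level $\delta$.
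\end{proof}

\section{Open problems}\label{open}

Theorem \ref{principal} fails for the real line, since every multiplicative family that it bounds consists of countable types. The real line violates both (T1) and (T3), and we do not know whether well-quasi-ordering is essential.

\begin{ques}
If $\varphi$ is infinite and untranscendable and $2\varphi\emb\varphi$, must $\varphi$ be a minimal bound of $\Sp(\varphi)$?
\end{ques}

\begin{ques}
Does Martin's Axiom for $\aleph_1$ dense sets imply that every untranscendable Aronszajn line is strongly indecomposable?
\end{ques}

The counterexamples of Section \ref{examples} use choice. They do not decide whether it is consistent with \ZF\ that $2$ is the only untranscendable type failing to be strongly indecomposable \cite[Question 6.8]{EMW}.

\appendix
\section{The product lemma without choice}

\begin{theo}
If \ZF\ is consistent, then so is \ZF\ together with the existence of linear orders $X,Y,Z,W$ such that $XY\emb ZW$, $X\nemb Z$ and $Y\nemb W$.
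\end{theo}

\begin{proof}
By the Jech--Sochor theorem \cite[Chapter 6]{J}, it suffices to find such orders in a permutation model. We use a two-coloured version of Mostowski's ordered model. The atoms are ordered like $\mathbb Q$ and are partitioned into dense sets $A$ and $I$. The group consists of the order automorphisms preserving $A$, and supports are finite.

For $i\in I$, put $R_i=\{a\in A:a>i\}$ and $M_i=(A\setminus R_i)^*+(A\setminus R_i)$. Let $M=\sum_{i\in I}M_i$, and define
\[
X=A^*+A,\qquad Y=2I,\qquad Z=M+A+A^*+M,\qquad W=\sum_{i\in I}(R_i^*+1+R_i).
\]
For each $i$ we have
\[
X+X=R_i^*+(M_i+R_i+R_i^*+M_i)+R_i,
\]
and the term in parentheses embeds canonically in $Z$. After fixing one point of $Z$, we obtain an embedding $XY\to ZW$ in the model.

Every point of these four orders is a finite tuple of atoms and tags. Let $f$ be an injection between two of them with finite support $E$, and let $x$ be a point whose only atom is $u\notin E$. Then every atom occurring in $f(x)$ lies in $E\cup\{u\}$. Moreover $u$ does occur, since otherwise an automorphism fixing $E$ and moving $u$ would contradict injectivity.

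Suppose that $f:Y\to W$ is an embedding, and take $i\in I$ above $E$. Both points of the $i$th copy of $2$ must be sent to the middle point of the $i$th summand of $W$. This is impossible.

Suppose that $f:X\to Z$ is an embedding, and take $a\in A$ above $E$. Neither copy of $a$ in $X$ can be sent into a copy of $M$, because the image would involve some $i>a$. So each is sent to the copy of $a$ in the summand $A$ or $A^*$ of $Z$. By symmetry, the choice of summand does not depend on $a$. As $f$ preserves order, the copy in $A^*$ goes to $A^*$ and the copy in $A$ goes to $A$. These summands occur in opposite orders in $X$ and $Z$, a contradiction.
\end{proof}

\end{document}
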